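\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Der}{\operatorname{Der}}

\begin{document}

\begin{center}
{\Large\bf Simple vertex algebras with prescribed twisted sectors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

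\begin{abstract}
We determine which sets of automorphisms in a finite group can be the
ones that admit twisted modules for a simple vertex algebra. For any
finite group $G$ and any union $\Sigma$ of conjugacy classes containing
$1$, we construct a simple, strongly finitely generated vertex algebra,
with a faithful $G$-action fixing a conformal vector, that has a nonzero
$g$-twisted module exactly when $g\in\Sigma$. It can be taken
$\N$-graded if $\Sigma$ is closed under powers. In particular, twisted
modules need not exist, even in the weak sense. For chiral differential
operators on a smooth affine variety, we prove that twisted modules exist
exactly when the automorphism fixes a point of a smooth equivariant
completion. Our examples have infinite-dimensional weight spaces.
\end{abstract}

\section{Introduction}

In \cite{flm}, Frenkel, Lepowsky and Meurman built the moonshine module
from a lattice vertex operator algebra and one of its twisted modules.
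Since then twisted modules have been the basic objects of orbifold
theory. Li showed in \cite{li} that mutually local twisted fields on a
vector space $W$ generate a vertex algebra having $W$ as a twisted
module, and Li, Tan and Wang extended this to weak quantum vertex
algebras in \cite{ltw}. These constructions start from the module. If one
starts instead from an algebra $V$ and a finite-order automorphism $g$,
the first question is whether there is a nonzero $g$-twisted $V$-module
at all.

For simple $V$, orbifold theory leads one to expect a twisted sector for
every $g$. For vertex operator algebras this has been an explicit
conjecture since the 1990s (see the introduction of \cite{h}). Dong, Li
and Mason \cite{dlm} proved it for simple $C_2$-cofinite vertex operator
algebras, and an existence theorem for grading-restricted vertex algebras
is stated in \cite{h}. (Some hypothesis such as simplicity is needed in
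any statement of this kind; see Example \ref{ex-obstruction}.) On the
other hand, the theory of twisted modules in \cite{li,ltw}, and the
orbifold theory of simple vertex algebras in \cite{dry}, make no use of
finite-dimensional weight spaces. We know of no earlier answer to the
existence question for simple conformal vertex algebras in this
generality.

In this paper we show that the answer is negative, and we determine how
far existence can fail. Let a finite group $G$ act on $V$, and let
$\Sigma$ be the set of $g\in G$ for which a nonzero $g$-twisted module
exists. Here no grading is required of a module. The set $\Sigma$
contains $1$ and is stable under conjugation. Our main result, Theorem
\ref{t-main}, is that {\em there is no other restriction}, even if $V$ is
simple and strongly finitely generated and has a $G$-invariant conformal
vector. For instance, $g$ can have twisted modules while $g^{-1}$ and
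$g^2$ have none. If $\Sigma$ is closed under powers, then $V$ can be
taken $\N$-graded. Thus every finite group acts faithfully on a simple
$\N$-graded conformal vertex algebra in such a way that no element other
than $1$ has a nonzero twisted module.

Here is the simplest example. Start with the $\beta\gamma$-system, and
adjoin invertible fields $a$ and $b$ with
$$a^2=\gamma,\qquad b^2=1+\gamma^2.$$
The result is a simple $\N$-graded conformal vertex algebra of central
charge $2$. The involution that changes the signs of $a$ and $b$ has no
nonzero twisted module. The reason is that it acts without fixed points
on the projective elliptic curve $b^2=1+a^4$.

The proofs rest on a comparison of twisted modules with twisted loops. By
a twisted loop of a differential algebra $\cO$ we mean an equivariant
homomorphism of differential algebras $\cO\to\C((x^{1/N}))$. A nonzero
twisted module for any nonlocal vertex algebra yields a twisted loop of
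each stable commutative subalgebra of countable dimension. Conversely,
for a class of algebras that includes the algebras of chiral differential
operators in local coordinates, we construct a twisted module from any
twisted loop, with poles of any order. This gives a geometric criterion.
A graded automorphism of an algebra of chiral differential operators on a
smooth affine variety $X$ has a nonzero twisted module if and only if it
fixes a point of a smooth equivariant completion $\overline X$ (Theorem
\ref{t-cdo}).

The closest earlier work concerns graded or finite-dimensional modules.
Frenkel and Szczesny \cite{fs} constructed twisted sectors of the chiral
de Rham complex along the fixed locus in $X$, and Li and Yamskulna
\cite{ly} classified the graded simple twisted modules for the vertex
algebras associated with vertex algebroids. Twisted modules for
commutative vertex algebras were related to Galois extensions by Tanabe
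\cite{t} and to twisted jet schemes by Szczesny \cite{s}. The
localization of the $\beta\gamma$-system is due to Malikov, Schechtman
and Vaintrob \cite{msv}, and the picture of chiral differential operators
as distributions on a loop space is that of Kapranov and Vasserot
\cite{kv}. Graded modules do not see the fixed points at infinity, and
these are the points that we use to prescribe $\Sigma$.

Our examples have infinite-dimensional weight spaces. They are therefore
not counterexamples to the conjecture for simple vertex operator algebras
in the sense of \cite{flm}, about which we prove nothing. Remark
\ref{r-cft} explains why our obstruction vanishes for algebras of CFT
type.

The paper is arranged in the following way. In Section 2 we obtain
twisted loops from twisted modules. In Section 3 we construct twisted
modules from twisted loops. In Section 4 we prove the fixed point
criterion for chiral differential operators. In Section 5 we use Galois
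covers of curves to prove the main theorem. Section 5 does not depend on
Section 4.

\section{Twisted loops and twisted modules for nonlocal vertex algebras}

In this section we recall the notion of twisted module and derive a
necessary condition for the existence of one. All vector spaces are over
$\C$, and $\N=\{0,1,2,\dots\}$. We write $\D$ for the translation
operator. For a positive integer $N$, put
$\omega_N=e^{2\pi\sqrt{-1}/N}$, and let $\theta$ be the substitution
$x^{1/N}\mapsto\omega_N^{-1}x^{1/N}$. Thus
\begin{equation}\label{e-theta}
\theta x^n=e^{-2\pi\sqrt{-1}\,n}x^n\qquad(n\in\tfrac1N\Z).
\end{equation}
An automorphism $\sigma$ of $V$ has {\em period $N$} if $\sigma^N=1$. Its
eigenspace with eigenvalue $\omega_N^r$ is denoted by $V^r$.

The following definition is that of \cite[Section 2]{ltw}.

\begin{de}\label{d-module}
Let $\sigma$ be an automorphism of period $N$ of a nonlocal vertex
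algebra $V$. A {\em $\sigma$-twisted $V$-module} is a vector space $W$
with a linear map $Y_W:V\to\Hom(W,W((x^{1/N})))$ such that
$Y_W(\one,x)=1_W$ and $Y_W(\sigma v,x)=\theta Y_W(v,x)$, and such that
for $u,v\in V$ there is $k\in\N$ for which
$$F(x_1,x_2):=(x_1-x_2)^kY_W(u,x_1)Y_W(v,x_2)
\in\Hom(W,W((x_1^{1/N},x_2^{1/N})))$$
and
\begin{equation}\label{e-assoc}
x_0^kY_W(Y(u,x_0)v,x_2)=F(x_2+x_0,x_2).
\end{equation}
\end{de}

By (\ref{e-assoc}), the kernel of $Y_W$ is an ideal of $V$. When $V$ is a
vertex algebra, Definition \ref{d-module} is equivalent to the usual
definition of a weak twisted module by the twisted Jacobi identity
\cite[Section 2]{ltw}. In that case, writing
$Y_W(u,x)=\sum_{m\in r/N+\Z}u_mx^{-m-1}$ for $u\in V^r$, we have
\begin{equation}\label{e-comm}
Y_W(\D u,x)=\frac{d}{dx}Y_W(u,x),\qquad
[u_m,v_n]=\sum_{k\ge0}\binom mk(u_kv)_{m+n-k}
\end{equation}
for eigenvectors $u,v$ of $\sigma$.

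A {\em differential algebra} is a unital commutative associative algebra
$\cO$ with a derivation $\partial$. It is the same thing as a commutative
vertex algebra, with $Y(f,x)h=(e^{x\partial}f)h$.

\begin{lem}\label{l-comm}
On a twisted module $W$ for a commutative vertex algebra $\cO$, all the
operators $f_n$ commute, and $Y_W(fh,x)=Y_W(f,x)Y_W(h,x)$ for
$f,h\in\cO$.
\end{lem}

\begin{proof}
The first assertion follows from (\ref{e-comm}). It implies that
$Y_W(f,x_1)Y_W(h,x_2)w$ lies in $W((x_1^{1/N},x_2^{1/N}))$ for every
$w\in W$. We may therefore cancel $x_0^k$ in (\ref{e-assoc}) and then set
$x_0=0$.
\end{proof}

\begin{de}
Let $\sigma$ be an automorphism of period $N$ of a differential algebra
$\cO$, and let $R$ be a nonzero commutative algebra. A {\em
$\sigma$-twisted loop of $\cO$ over $R$} is a homomorphism of unital
algebras $\ell:\cO\to R((x^{1/N}))$ such that
$$\ell\circ\partial=\frac{d}{dx}\circ\ell,\qquad
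\ell\circ\sigma=\theta\circ\ell.$$
If $R$ is not mentioned, then $R=\C$.
\end{de}

\begin{thm}\label{t-obstruction}
Let $\sigma$ be an automorphism of period $N$ of a nonlocal vertex
algebra $V$. Let $\cO$ be a $\sigma$-stable subalgebra of countable
dimension which is a commutative vertex algebra. If $V$ has a nonzero
$\sigma$-twisted module, then $\cO$ has a $\sigma$-twisted loop.
\end{thm}

\begin{proof}
Let $W$ be such a module, viewed as a twisted $\cO$-module, and let
$0\ne w\in W$. Let $E$ be the algebra of operators on $W$ generated by
all $f_n$ with $f\in\cO$. It is commutative by Lemma \ref{l-comm}, so the
annihilator of $w$ is a proper ideal of $E$. Let $R\cong Ew$ be the
quotient algebra.

Since $f_nw=0$ for large $n$, the image $\ell(f)$ of $Y_W(f,x)$ lies in
$R((x^{1/N}))$. Applying the product formula of Lemma \ref{l-comm} to $w$
shows that $\ell$ is multiplicative. By Definition \ref{d-module} and
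(\ref{e-comm}), it is a $\sigma$-twisted loop over $R$. Now reduce the
coefficients modulo a maximal ideal of $R$. The residue field has
countable dimension over $\C$, so it is $\C$.
\end{proof}

We write $\ord$ for the lowest exponent of a series in $x^{1/N}$.

\begin{example}\label{ex-obstruction}
(1) Let $U$ be a nonzero vertex algebra and let $\sigma$ exchange the two
summands of $U\oplus U$. The element $(\one,-\one)$ has square $\one$, so
a loop sends it to $\pm1$. But $\sigma$ changes its sign. Hence there is
no nonzero $\sigma$-twisted module.

(2) Suppose that $N=2$ and that $\cO$ contains invertible elements $a,b$
with
$$\sigma a=-a,\qquad\sigma b=-b,\qquad b^2=1+a^4.$$
For a twisted loop $\ell$, the series $\ell(a)$ and $\ell(b)$ would be
nonzero with orders in $\frac12+\Z$. Then $\ord\ell(b)^2$ would be odd,
while $\ord(1+\ell(a)^4)=\min(0,4\ord\ell(a))$ would be even. So there is
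no twisted loop.
\end{example}

\begin{rem}\label{r-cft}
Suppose that $V=\bigoplus_{n\ge0}V_{(n)}$ is graded, that
$V_{(0)}=\C\one$, and that $\sigma$ preserves the grading. Then the
projection $V\to\C$ restricts to a constant twisted loop of every $\cO$
as in Theorem \ref{t-obstruction}. So that theorem gives no obstruction
for algebras of CFT type.
\end{rem}

\section{Construction of twisted modules from twisted loops}

In this section we introduce a class of vertex algebras for which the
converse of Theorem \ref{t-obstruction} holds.

Fix $d\ge1$ and $s\in\N$, and set
$$P=\C[\gamma_i^{(k)}\mid1\le i\le d,\ k\in\N],\qquad
P_s=\C[\gamma_i^{(k)}\mid1\le i\le d,\ k\le s].$$
We write $\gamma_i=\gamma_i^{(0)}$. The algebra $P$ has the derivation
$\partial$ with $\partial\gamma_i^{(k)}=\gamma_i^{(k+1)}$, and the
partial derivatives $\partial_{i,k}=\partial/\partial\gamma_i^{(k)}$. Let
$B$ be a domain which is \'etale over $P_s$ (in particular finitely
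generated), and set
$$\cO=B\otimes_{P_s}P=B[\gamma_i^{(k)}\mid k>s].$$
This is a domain of countable dimension, \'etale over $P$. Hence every
derivation of $P$ extends to $\cO$, and we have the following uniqueness
principle:
\begin{quote}
(U) Two derivations from $\cO$ to an $\cO$-module which agree on $P$ are
equal.
\end{quote}
In particular the $\partial_{i,k}$ commute on $\cO$, and
$[\partial_{i,k},\partial]=\partial_{i,k-1}$, where $\partial_{i,-1}=0$.
Each element of $\cO$ is killed by all but finitely many
$\partial_{i,k}$.

\begin{lem}\label{l-extend}
Let $\sigma$ be an automorphism of period $N$ of the differential algebra
$\cO$ which preserves $B$. Let $\ell:B\to\C((x^{1/N}))$ be an algebra
homomorphism with $\ell\sigma=\theta\ell$ and
$\ell(\gamma_i^{(k)})=(d/dx)^k\ell(\gamma_i)$ for $k\le s$. Then $\ell$
extends to a $\sigma$-twisted loop of $\cO$.
\end{lem}

\begin{proof}
Define $\ell(\gamma_i^{(k)})$ for $k>s$ by the same formula. Then
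$\ell\partial=(d/dx)\ell$ by (U). The homomorphisms $\ell\sigma$ and
$\theta\ell$ agree because $B$ generates $\cO$ as a differential algebra.
\end{proof}

We refer to \cite{kac} for Lie conformal algebras $\cL$ and their
universal enveloping vertex algebras $U(\cL)$. We write $u_kv$, $k\in\N$,
for the products in $\cL$.

\begin{de}\label{d-chiral}
A {\em chiral frame over $\cO$} is a Lie conformal algebra
$$\cL=\cO\oplus\bigoplus_{i=1}^d\C[\D]\beta_i,$$
where $\D=\partial$ on $\cO$ and the other summands are free, such that
\begin{equation}\label{e-frame}
f_kh=0,\qquad(\beta_i)_kf=k!\,\partial_{i,k}f,\qquad
(\beta_i)_k\beta_j\in\cO
\end{equation}
for $f,h\in\cO$ and $k\in\N$. Let $J\subset U(\cL)$ be the span of
$1_\cO-\one$ and of the elements $e(f,h)=f_{-1}h-fh$. Define $V(\cL)$ to
be the quotient of $U(\cL)$ by the ideal generated by $J$.

An automorphism $\sigma$ of $\cL$ of period $N$ is {\em adapted} if it
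restricts to an algebra automorphism of $\cO$ and there are integers
$r_i$ with
$$\sigma\gamma_i=\omega_N^{r_i}\gamma_i,\qquad
\sigma\beta_i=\omega_N^{-r_i}\beta_i.$$
\end{de}

An adapted automorphism preserves $J$, so it acts on $V(\cL)$. The
natural map $\cO\to V(\cL)$ is a homomorphism of vertex algebras. We
abbreviate $(\beta_i)_n$ to $\beta_{i,n}$. By the
Poincar\'e--Birkhoff--Witt theorem for $U(\cL)$,
\begin{equation}\label{e-span}
V(\cL)=\sum_\mu\mu\,\cO,
\end{equation}
where $\mu$ runs over the ordered monomials in the $\beta_{i,n}$ with
$n<0$.

Let $\sigma$ be adapted. Let $\cL[\sigma]$ be the Lie algebra spanned by
symbols $u_n$, for $u\in\cL^r$ and $n\in r/N+\Z$, which are linear in $u$
and satisfy $(\D u)_n=-nu_{n-1}$, with the bracket (\ref{e-comm}). The
symbols $f_n$ with $f\in\cO$ span an abelian ideal $\cO[\sigma]$. The
$\beta_{i,n}$ with $n\in-r_i/N+\Z$ form a basis of a complement to this
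ideal. An $\cL[\sigma]$-module is {\em restricted} if for each $u\in\cL$
and each vector $w$ we have $u_nw=0$ for large $n$. We use the following
standard consequence of \cite{li} (see also
\cite[Proposition 5.9]{sy}): every restricted $\cL[\sigma]$-module $W$ is
a $\sigma$-twisted $U(\cL)$-module with $Y_W(u,x)=\sum u_nx^{-n-1}$ for
$u\in\cL$.

For $M\in\N$, set
$$I_M=\{(i,n)\mid1\le i\le d,\ n\in-r_i/N+\Z,\ n\ge M\}.$$
If $\ell$ is a twisted loop over $R$, then $\cO[\sigma]$ acts on $R$,
with $f_n$ acting as multiplication by the coefficient of $x^{-n-1}$ in
$\ell(f)$.

\begin{lem}\label{l-induce}
Let $\ell$ be a $\sigma$-twisted loop of $\cO$ over $R$. Let
$\xi_{i,n}$, $(i,n)\in I_M$, be commuting derivations of $R$, such that
each element of $R$ is killed by all but finitely many of them. Assume
that
\begin{enumerate}
\item[(a)] $\xi_{i,n}\ell(\gamma_j)=\delta_{ij}x^n$ for $(i,n)\in I_M$;
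\item[(b)] $[\beta_{i,m},\beta_{j,n}]\in\cO[\sigma]$ acts as zero on $R$
for $(i,m),(j,n)\in I_M$.
\end{enumerate}
Then $R$ is a module for the Lie subalgebra
$\mathfrak p=\cO[\sigma]+\sum_{(i,n)\in I_M}\C\beta_{i,n}$, with
$\beta_{i,n}$ acting as $\xi_{i,n}$. The induced module
$W=\operatorname{Ind}_{\mathfrak p}^{\cL[\sigma]}R$ is a nonzero
$\sigma$-twisted $V(\cL)$-module.
\end{lem}

\begin{proof}
For $f\in\cO$ we have
$$\xi_{i,m}\ell(f)
=\sum_{k\ge0}\ell(\partial_{i,k}f)\Bigl(\frac d{dx}\Bigr)^kx^m
=\sum_{k\ge0}\binom mkx^{m-k}\ell(\beta_{i,k}f).$$
Here the first equality holds for $f=\gamma_j^{(l)}$ by (a), and hence
for all $f$ by (U). Taking coefficients gives the required bracket
$[\beta_{i,m},f_n]$ on $R$. Together with (b), this shows that $R$ is a
$\mathfrak p$-module. By the Poincar\'e--Birkhoff--Witt theorem, $R$
embeds in $W$, so $W\ne0$.

Consider the vectors $w\in W$ such that for each $u\in\cL$ we have
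$u_nw=0$ for large $n$. By (\ref{e-comm}) they form a submodule, and this
submodule contains $R$. So $W$ is restricted, and it is a twisted
$U(\cL)$-module.

It remains to show that $Y_W$ vanishes on $J$. The subalgebra of $U(\cL)$
generated by $\cO$ is commutative, so Lemma \ref{l-comm} gives
$$Y_W(e(f,h),x)=Y_W(f,x)Y_W(h,x)-Y_W(fh,x).$$
Since $\ell$ is a unital homomorphism, all modes of elements of $J$ kill
$R$. Next, for $k\in\N$ the operators $f_k$ with $f\in\cO$ kill $J$, and
$\beta_{i,k}$ kills $1_\cO-\one$. The commutator formula in $U(\cL)$
gives
$\beta_{i,k}(f_{-1}h)=(\beta_{i,k}f)_{-1}h+f_{-1}\beta_{i,k}h$, so that
$$\beta_{i,k}\,e(f,h)=e(\beta_{i,k}f,h)+e(f,\beta_{i,k}h).$$
Thus $u_kJ\subset J$ for $u\in\cL$ and $k\in\N$. By (\ref{e-comm}), the
vectors of $W$ killed by all modes of elements of $J$ form an
$\cL[\sigma]$-submodule. It contains $R$, so it is $W$.
\end{proof}

The relations among $\partial$ and the $\partial_{i,k}$ say that
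$\beta_{i,k}=k!\,\partial_{i,k}$ makes $\cO$ a conformal module for the
abelian Lie conformal algebra $\bigoplus_i\C[\D]\beta_i$. The semidirect
product is a chiral frame with $(\beta_i)_k\beta_j=0$. We denote its
vertex algebra by $V_\cO$. By a {\em conformal vector} we mean a vector
$\omega$ whose modes $L(n)=\omega_{n+1}$ satisfy the Virasoro relations,
with $L(-1)=\D$ and $L(0)$ diagonalizable.

\begin{prop}\label{p-algebra}
We have $V_\cO=\C[\beta_{i,n}\mid n<0]\otimes\cO$, and $V_\cO$ is simple
and strongly finitely generated. If the derivation
$H=\sum_{i,k}k\gamma_i^{(k)}\partial_{i,k}$ of $\cO$ is diagonalizable,
then
$$\omega=\sum_{i=1}^d\beta_{i,-1}\gamma_i^{(1)}$$
is a conformal vector of central charge $2d$. Each $\beta_i$ has weight
$1$, and $L(0)=H$ on $\cO$.
\end{prop}

\begin{proof}
Apply Lemma \ref{l-induce} with $N=1$, $M=0$, $R=\cO$,
$\ell=e^{x\partial}$ and $\xi_{i,n}=n!\,\partial_{i,n}$. We get a
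$V_\cO$-module $W=\C[\beta_{i,n}\mid n<0]\otimes\cO$. The vector
$1\otimes1$ is killed by $u_n$ for $u\in\cL$ and $n\ge0$. Hence there is
a module map $U(\cL)\to W$ sending $\one$ to $1\otimes1$. It sends $v$ to
$v_{-1}(1\otimes1)$, so it factors through $V_\cO$. It sends $\mu f$ to
$\mu\otimes f$, so the first assertion follows from (\ref{e-span}). In
particular, the $\beta_i$ and finitely many generators of $B$ strongly
generate $V_\cO$.

Let $I$ be a nonzero ideal. For $n\ge0$, the operator $(\gamma_i)_n$ acts
on $V_\cO$ as $-\partial/\partial\beta_{i,-n-1}$. Therefore $I$ contains
a nonzero $f\in\cO$. As $\cO$ is a domain algebraic over $P$, the element
$f$ satisfies a polynomial equation over $P$ with nonzero constant term.
This constant term lies in $I$. Applying the operators
$\beta_{i,k}=k!\,\partial_{i,k}$ to it, we get $\one\in I$.

The subalgebra generated by the $\beta_i$ and $\gamma_i$ is the
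$\beta\gamma$-system of rank $d$. In it, $\omega$ is the usual conformal
vector of central charge $2d$, for which $\beta_i$ has weight $1$. For
$f\in\cO$ and $n\in\N$ we have
$$\omega_nf=\sum_i\sum_{k\ge0}(\gamma_i^{(1)})_{n-k-1}\beta_{i,k}f.$$
This is $\partial f$ for $n=0$ and $Hf$ for $n=1$. The remaining
assertions follow, in view of (\ref{e-span}).
\end{proof}

We now show that every twisted loop lies in a family to which Lemma
\ref{l-induce} applies. The following theorem is the main result of this
section.

\begin{thm}\label{t-criterion}
Let $\cL$ be a chiral frame over $\cO$ and let $\sigma$ be an adapted
automorphism. Then $V(\cL)$ has a nonzero $\sigma$-twisted module if and
only if $\cO$ has a $\sigma$-twisted loop. In that case it has an
irreducible one.
\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{t-obstruction}, applied to the image
of $\cO$. The last assertion holds because a nonzero cyclic module has an
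irreducible quotient.

Let $\ell$ be a $\sigma$-twisted loop. For a multi-index
$\alpha=(\alpha_{i,k})$, put
$\partial^\alpha=\prod\partial_{i,k}^{\alpha_{i,k}}$. We first bound the
poles of $\ell(\partial^\alpha f)$. Choose algebra generators
$y_1,\dots,y_q$ of $B$. Choose $e,c_0\ge0$ such that each
$\partial_{i,k}y_j$ is a polynomial of degree at most $e+1$ in the $y$'s,
and $\ord\ell(y_j)\ge-c_0$ for all $j$. Put $c=ec_0$. Any $f\in\cO$ is a
polynomial in the $y_j$ and in the $\gamma_i^{(k)}$ with $s<k\le s_f$,
for some $s_f\ge s$. Each $\partial_{i,k}$ raises the degree in the $y$'s
by at most $e$, and does not raise the degree in the other variables.
Hence there is a constant $c_f$ with
\begin{equation}\label{e-bound}
\ord\ell(\partial^\alpha f)\ge-c_f-c|\alpha|\qquad\text{for all }\alpha.
\end{equation}
Moreover, $\partial^\alpha f=0$ unless $\alpha_{i,k}=0$ for $k>s_f$ and
$\sum_i\sum_{k>s}\alpha_{i,k}$ is at most the degree of $f$.

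Let $M>s+c$ be an integer. Set $R=\C[t_{i,n}\mid(i,n)\in I_M]$ and
$$\tau_i=\sum_{n:\,(i,n)\in I_M}t_{i,n}x^n,\qquad
\tau^\alpha=\prod_{i,k}\Bigl(\frac{d^k\tau_i}{dx^k}\Bigr)^{\alpha_{i,k}}.$$
Define
\begin{equation}\label{e-taylor}
\tilde\ell(f)=\sum_\alpha\frac1{\alpha!}\,\ell(\partial^\alpha f)\,
\tau^\alpha.
\end{equation}
By (\ref{e-bound}), the term with index $\alpha$ has order at least
\begin{equation}\label{e-order}
-c_f+\sum_{i,k}\alpha_{i,k}(M-k-c).
\end{equation}
Here $M-k-c>0$ for $k\le s$, while the $\alpha_{i,k}$ with $k>s$ range
over a finite set of possibilities. So (\ref{e-taylor}) converges
$x$-adically in $R((x^{1/N}))$.

By the Leibniz rule, $\tilde\ell$ is an algebra homomorphism. We have
$$\tilde\ell(\gamma_i^{(k)})=(d/dx)^k(\ell(\gamma_i)+\tau_i),$$
so $\tilde\ell\partial=(d/dx)\tilde\ell$ by (U). Also
$\sigma\partial_{i,k}=\omega_N^{-r_i}\partial_{i,k}\sigma$ by (U), and
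$\theta\tau_i=\omega_N^{r_i}\tau_i$ by (\ref{e-theta}). These factors
cancel in each term of (\ref{e-taylor}), so
$\theta\tilde\ell=\tilde\ell\sigma$. Thus $\tilde\ell$ is a twisted loop
over $R$. The derivations $\xi_{i,n}=\partial/\partial t_{i,n}$ satisfy
condition (a) of Lemma \ref{l-induce}.

Finally we choose $M$ so that condition (b) holds. Only finitely many of
the elements $h=(\beta_i)_k\beta_j$ are nonzero, and the constants $s_h$
and $c_h$ do not depend on $M$. Take $M$ so large that $M\ge s_h+c$ and
$2M\ge k+c_h$ for each of them. Then $\ord\tilde\ell(h)\ge-c_h$ by
(\ref{e-order}). For $m,n\ge M$, the operator $h_{m+n-k}$ acts on $R$ by
the coefficient of $x^{k-m-n-1}$ in $\tilde\ell(h)$. This is zero,
because $k-m-n-1<-c_h$. So (b) follows from (\ref{e-comm}), and Lemma
\ref{l-induce} gives a nonzero twisted module.
\end{proof}

\section{Twisted modules for algebras of chiral differential operators}

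In this section we translate Theorem \ref{t-criterion} into a fixed point
criterion. Let $X=\Spec A$ be a smooth irreducible affine variety of
dimension $d\ge1$. Let $V$ be an algebra of chiral differential operators
on $X$, that is, the enveloping vertex algebra of a vertex algebroid
extending $\Der A$ by $\Omega^1_A$. We recall three facts from
\cite{gms}.
\begin{enumerate}
\item[(1)] $V$ is $\N$-graded with $V_{(0)}=A$. The map
$v\mapsto v_0|_A$ is a surjection $V_{(1)}\to\Der A$, whose kernel is
spanned by the vectors $f_{-1}\D h$ with $f,h\in A$.
\item[(2)] $V$ localizes functorially to an algebra of chiral
differential operators $V(X')$ on each nonempty affine open subset $X'$.
\item[(3)] Suppose that $\gamma_1,\dots,\gamma_d$ are \'etale coordinates
on $X$, and that $\beta_i\in V_{(1)}$ lifts $\partial/\partial\gamma_i$.
Then $A$ generates the algebra $\cO$ of Section 3, with $B=A$ and $s=0$,
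and $V=\bigoplus_\mu\mu\otimes\cO$, with $\mu$ as in (\ref{e-span}).
\end{enumerate}

In the situation of (3), the subspace $\cL=\cO+\sum_i\C[\D]\beta_i$ is a
chiral frame. Indeed, $(\beta_i)_0\beta_j$ lies in the kernel in (1),
$(\beta_i)_1\beta_j$ lies in $A$, and the higher products vanish. The
formula for $(\beta_i)_kf$ in (\ref{e-frame}) holds for $f\in A$, and it
is preserved under derivatives and products. Comparing (3) with
(\ref{e-span}), we see that $V(\cL)\to V$ is an isomorphism.

Let $\sigma$ be an automorphism of $V$ of period $N$ that preserves the
grading. It acts on $X$. By equivariant resolution of singularities, $X$
is a dense open subset of a smooth projective variety $\overline X$ to
which this action extends. We fix any such $\overline X$.

\begin{thm}\label{t-cdo}
The vertex algebra $V$ has a nonzero $\sigma$-twisted module if and only
if $\sigma$ fixes a point of $\overline X$.
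\end{thm}

\begin{proof}
Suppose that there is such a module. Theorem \ref{t-obstruction}, applied
to the subalgebra generated by $A$, gives an equivariant morphism
$\Spec\C((x^{1/N}))\to X$. By the valuative criterion of properness it
extends uniquely to a morphism $\Spec\C[[x^{1/N}]]\to\overline X$. The
extension is equivariant by uniqueness, so it sends the closed point to a
fixed point.

Conversely, let $p\in\overline X$ be fixed. Choose regular parameters
$\gamma_1,\dots,\gamma_d$ at $p$ with
$\sigma\gamma_i=\omega_N^{r_i}\gamma_i$. They are \'etale coordinates on
some $\sigma$-stable affine neighbourhood $\Spec C$ of $p$. Choose a
nonzero invariant $f\in C$ such that $X'=\Spec C[f^{-1}]$ is contained in
$X$.

Choose positive numbers $e_i\in-r_i/N+\Z$. For $c_1,\dots,c_d\in\C$, the
substitution $\gamma_i\mapsto c_ix^{e_i}$ defines an equivariant
homomorphism
$$C\longrightarrow\C[[\gamma_1,\dots,\gamma_d]]\longrightarrow
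\C[[x^{1/N}]].$$
Give $\gamma_i$ the degree $e_i$, and choose $(c_1,\dots,c_d)$ outside
the zero set of the part of $f$ of lowest degree. Then $f$ has nonzero
image, so we obtain an equivariant homomorphism
$C[f^{-1}]\to\C((x^{1/N}))$. By Lemma \ref{l-extend}, with $B=C[f^{-1}]$,
it extends to a twisted loop.

By projecting to eigenspaces, choose the lifts $\beta_i\in V(X')$ so that
$\sigma\beta_i=\omega_N^{-r_i}\beta_i$. Then $\sigma$ is adapted, and
Theorem \ref{t-criterion} gives a nonzero twisted $V(X')$-module.
Restrict it along $V\to V(X')$.
\end{proof}

\begin{coro}
If $X$ is unirational, then $V$ has an irreducible $\sigma$-twisted
module for every $\sigma$ as above.
\end{coro}

\begin{proof}
The structure sheaf of $\overline X$ has no higher cohomology. So
$\sigma$ has a fixed point, by the holomorphic Lefschetz theorem.
\end{proof}

\begin{rem}
Suppose that a nonzero twisted module is $\frac1N\N$-graded. Taking $w$
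of lowest degree in the proof of Theorem \ref{t-obstruction}, we get
$\ell(A)\subset\C[[x^{1/N}]]$, and hence a fixed point in $X$ itself
(cf.\ \cite{fs,ly}). So if $\sigma$ has fixed points but all of them lie
at infinity, then twisted modules exist and none of them has such a
grading. An example is $\gamma\mapsto-\gamma$ on $X=\C^\times$.
\end{rem}

\section{Vertex algebras with prescribed twisted sectors}

In this section we apply the construction of Section 3, with $d=1$, to
Galois covers of curves. We fix a finite group $G$ of order $N$ and a
union $\Sigma$ of conjugacy classes of $G$ with $1\in\Sigma$.

Let $\pi:\overline X\to\overline Y$ be a Galois cover of smooth connected
projective curves, with $G$ acting on the function field of
$\overline X$. The stabilizer $G_p$ of a point $p\in\overline X$ is
cyclic, say of order $m$. It has a unique generator $g_p$ which
multiplies a local parameter at $p$ by $e^{-2\pi\sqrt{-1}/m}$, up to
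terms of higher order. If $\pi$ is unramified at $p$, then $g_p=1$.

\begin{lem}\label{l-cover}
There is such a cover with $\{g_p\mid p\in\overline X\}=\Sigma$.
\end{lem}

\begin{proof}
Form a sequence $g_1,\dots,g_l$ by writing each element of
$\Sigma\setminus\{1\}$ down $N$ times in a row. Its product is $1$. Take
a curve $\overline Y$ of genus $N$ with distinct points $y_1,\dots,y_l$.
The fundamental group of the complement of these points has generators
$a_i,b_i$ ($1\le i\le N$) and $c_j$ ($1\le j\le l$), with the single
relation $\prod[a_i,b_i]\prod c_j=1$. Send $a_1,\dots,a_N$ to the
elements of $G$, each $b_i$ to $1$, and $c_j$ to $g_j$.

By the Riemann existence theorem, this surjection defines a connected
Galois cover with group $G$, unramified away from the $y_j$. For a
suitable choice of orientation of the surface, the elements $g_p$ with
$p$ over $y_j$ are exactly the conjugates of $g_j$.
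\end{proof}

Fix such a cover. Choose a nonconstant rational function $\gamma$ on
$\overline Y$ such that at each branch point $y$ it is regular and
$\gamma-\gamma(y)$ is a local parameter. Let $Y$ be the affine curve
obtained from $\overline Y$ by removing the branch points and the poles
and critical points of $\gamma$. Write $X=\pi^{-1}(Y)=\Spec A$. Then $A$
is a domain, \'etale over $P_0=\C[\gamma]$. We use two choices of $B$:
\begin{align*}
B_0&=A&&(s=0),\\
B_1&=A[\eta,\eta^{-1}],\quad\text{with }\gamma^{(1)}=\eta^N&&(s=1).
\end{align*}
The second is a domain, \'etale over $P_1=\C[\gamma,\gamma^{(1)}]$. Let
$\cO_0$ and $\cO_1$ be the corresponding differential algebras. The group
$G$ acts faithfully on both, fixing $P$ and $\eta$. By (U), this action
commutes with $\partial$ and with the partial derivatives.

\begin{lem}\label{l-loops}
Let $g\in G$.
\begin{enumerate}
\item[(1)] $\cO_0$ has a $g$-twisted loop if and only if $g$ is a power
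of an element of $\Sigma$.
\item[(2)] $\cO_1$ has a $g$-twisted loop if and only if $g\in\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be a ramification point of $\pi$ or a point of $X$, and put
$m=|G_p|$. The function $\gamma-\gamma(p)$ vanishes to order $m$ at $p$.
So the completed local ring at $p$ is $\C[[u]]$, where
\begin{equation}\label{e-local}
u^m=\gamma-\gamma(p),\qquad g_pu=e^{-2\pi\sqrt{-1}/m}u.
\end{equation}
For $k\ge1$, the substitution $u\mapsto x^{k/m}$ defines a homomorphism
$$\ell:A\subset\C((u))\longrightarrow\C((x^{1/N})).$$
By (\ref{e-theta}) and (\ref{e-local}) we have $\ell g_p^k=\theta\ell$.
So $\ell$ extends to a $g_p^k$-twisted loop of $\cO_0$, by Lemma
\ref{l-extend}. If $k=1$, then $\ell(\gamma)=\gamma(p)+x$ has derivative
$1$. In this case we may set $\ell(\eta)=1$, and we obtain a
$g_p$-twisted loop of $\cO_1$. This proves the ``if'' parts.

Conversely, let $\ell$ be a $g$-twisted loop of $\cO_0$ or of $\cO_1$.
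Its restriction to $A$ is a morphism $\Spec\C((x^{1/N}))\to X$. Since
$\overline X$ is projective, this extends uniquely, and hence
equivariantly, to a morphism $\Spec\C[[x^{1/N}]]\to\overline X$. Let $p$
be the image of the closed point. Then $g\in G_p$. If $\pi$ is unramified
at $p$, then $g=1$ and we are done.

Otherwise choose $u$ as in (\ref{e-local}), and write $\ell$ also for the
induced equivariant local homomorphism $\C[[u]]\to\C[[x^{1/N}]]$. We have
$\ell(u)\ne0$, because the generic point maps into $X$ while $p\notin X$.
As $g$ fixes $\gamma$, the series $\ell(\gamma)$ has integer exponents.
Thus
$$k=\ord(\ell(\gamma)-\gamma(p))$$
is a positive integer, and $\ord\ell(u)=k/m$. The element $g$ multiplies
$u$ by a scalar. Comparing leading coefficients in
$\ell(gu)=\theta\ell(u)$ shows that this scalar is
$e^{-2\pi\sqrt{-1}\,k/m}$. Hence $g=g_p^k$, which proves (1).

In the case of $\cO_1$, the series $\ell(\eta)$ also has integer
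exponents, since $g$ fixes $\eta$. Therefore
$$k-1=\ord\frac{d}{dx}\ell(\gamma)=N\ord\ell(\eta)\in N\Z.$$
It follows that $g=g_p^k=g_p\in\Sigma$, which proves (2).
\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{t-main}
For a subset $\Sigma$ of a finite group $G$, the following conditions are
equivalent.
\begin{enumerate}
\item[(i)] $\Sigma$ contains $1$ and is stable under conjugation.
\item[(ii)] There is a simple vertex algebra $V$ with a faithful action
of $G$, such that $V$ has a nonzero $g$-twisted module if and only if
$g\in\Sigma$.
\end{enumerate}
When they hold, $V$ can be chosen strongly finitely generated, with a
$G$-invariant conformal vector of central charge $2$ and with weights in
$\frac1{|G|}\Z$. If $\Sigma$ is also closed under powers, then $V$ can be
so chosen with weights in $\N$.
\end{thm}

\begin{proof}
Assume (ii). The algebra $V$ is a module for itself, so $1\in\Sigma$. If
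$(W,Y_W)$ is a $g$-twisted module and $h\in G$, then
$v\mapsto Y_W(h^{-1}v,x)$ makes $W$ an $hgh^{-1}$-twisted module. This
gives (i).

Assume (i), and let $V_j=V_{\cO_j}$ for $j=0,1$. Let $G$ act on the
chiral frame by its action on $\cO_j$, fixing $\beta$. Every element of
$G$ is then an adapted automorphism of period $N$. By Proposition
\ref{p-algebra}, $V_j$ is simple and strongly finitely generated. It
contains $A$, so $G$ acts faithfully.

The derivation $H$ vanishes on $A$, and it satisfies $H\eta=\eta/N$ and
$H\gamma^{(k)}=k\gamma^{(k)}$. So it is diagonalizable, and the
$G$-invariant vector $\beta_{-1}\gamma^{(1)}$ is conformal of central
charge $2$. The weights of $V_1$ lie in $\frac1N\Z$, and those of $V_0$
lie in $\N$.

By Theorem \ref{t-criterion} and Lemma \ref{l-loops}(2), $V_1$ has a
nonzero $g$-twisted module exactly when $g\in\Sigma$. If $\Sigma$ is
closed under powers, then the same holds for $V_0$, by Lemma
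\ref{l-loops}(1).
\end{proof}

Taking $\Sigma=\{1\}$, we obtain:

\begin{coro}
Every finite group $G$ acts faithfully on a simple, strongly finitely
generated, $\N$-graded conformal vertex algebra $V$, fixing the conformal
vector, in such a way that for $g\ne1$ every $g$-twisted $V$-module is
zero.
\end{coro}

\begin{example}
Let $B=\C[a^{\pm1},b^{\pm1}]/(b^2-a^4-1)$. This is a domain, and it is
\'etale over $\C[\gamma]$, where $\gamma=a^2$. Let $\sigma$ change the
signs of $a$ and $b$ and fix $\beta$. By Proposition \ref{p-algebra},
$V_\cO$ is a simple $\N$-graded conformal vertex algebra of central
charge $2$. By Theorem \ref{t-obstruction} and Example
\ref{ex-obstruction}(2), it has no nonzero $\sigma$-twisted module. This
is the example described in the introduction.
\end{example}

\begin{rem}
For a simple $C_2$-cofinite vertex operator algebra of CFT type, the
grading-restricted generalized twisted modules form a $G$-crossed braided
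tensor category \cite{r}. The product of a $g$-twisted and an $h$-twisted
module is then $gh$-twisted, and the contragredient of a $g$-twisted
module is $g^{-1}$-twisted. Theorem \ref{t-main} shows that for general
simple conformal vertex algebras these target sectors can be zero. Taking
$G=\langle g,h\rangle\cong(\Z/2\Z)^2$ and $\Sigma=\{1,g,h\}$, we get an
$\N$-graded algebra with irreducible $g$-twisted and $h$-twisted modules
but no nonzero $gh$-twisted module. Taking $G=\langle g\rangle$ of order
at least $3$ and $\Sigma=\{1,g\}$, we get an algebra with irreducible
$g$-twisted modules but no nonzero $g^{-1}$-twisted module.
\end{rem}

\end{document}
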